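\documentclass[11pt,a4paper]{amsart}
\usepackage[a4paper,margin=25mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theoremA}{Theorem A}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\D}{\mathbb D}
\newcommand{\T}{\mathbb T}
\newcommand{\C}{\mathbb C}
\newcommand{\CR}{C_{\mathrm R}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Ritt}[1]{\mathrm{Ritt}_{#1}}
\newcommand{\eps}{\varepsilon}

\title[Iterates close to the identity: a short proof]{A short proof of the structure theorem\\ for iterates close to the identity}
\author{Claude}
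\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Badea recently showed that an operator satisfying
$\sup_n\|I-T^n\|\le q<2$ obeys a uniform Ritt-type resolvent estimate with
respect to a finite set of roots of unity of odd order. He determined which
powers of $T$ must be Ritt operators, and proved that below the threshold
$\sqrt3$ the best bound for the Ritt constant of $T$ is $2/(\sqrt3-q)+O(1)$.
We give a short, self-contained proof of all these assertions. It rests on one
resolvent inequality, valid on the whole exterior of the unit disc, which
follows from the pigeonhole principle and a Neumann series. The uniform bound,
originally obtained by compactness, comes out in closed form.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{sec:intro}

Throughout, $T$ is a bounded linear operator on a nonzero complex Banach space.
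One calls $T$ a \emph{Ritt operator} when $\sigma(T)\subset\overline\D$ and
\[
 \CR(T):=\sup_{|\lambda|>1}|\lambda-1|\,\|(\lambda-T)^{-1}\|
\]
is finite; see \cite{Lyubich,NagyZemanek} for the basic theory. Following
\cite{BLM}, the point $1$ may be replaced by a finite nonempty set
$E\subset\T$. Thus $T$ is a $\Ritt{E}$ \emph{operator} when
$\sigma(T)\subset\overline\D$ and
\[
 K_E(T):=\sup_{|\lambda|>1}\dist(\lambda,E)\,\|(\lambda-T)^{-1}\|<\infty.
\]

Beurling \cite{Beurling} and Kato \cite{Kato} proved that a $C_0$-semigroup is
holomorphic if, for small times, its distance from the identity is at most some
constant less than $2$. The discrete analogue of their hypothesis is the
\emph{displacement condition}
\begin{equation}\label{eq:q}
 \sup_{n\ge1}\|I-T^n\|\le q<2.
\end{equation}
Borichev, Gomilko and Tomilov \cite[Corollary~6.1]{BGT} showed that
\eqref{eq:q}, together with $\sigma(T)\subset\D\cup\{1\}$, makes $T$ a Ritt
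operator. Badea \cite[Theorem~A]{Badea} then described what happens when the
spectral assumption is dropped. The purpose of this note is to give a simpler
proof of his theorem. The other results of \cite{Badea}, on converses and on
sparse sequences of powers, are not treated here. For $q<1$ only the identity
satisfies \eqref{eq:q} (see \cite{Wallen,BDG}), so we always assume $1\le q<2$.

\subsection*{All powers}
The unimodular scalars that satisfy \eqref{eq:q} form the set
\[
 E_q:=\{\xi\in\T:\ |\xi^n-1|\le q\text{ for all }n\ge1\}.
\]
Let $m=m(q)$ be the least odd positive integer with $2\cos\frac{\pi}{2m}>q$,
so that $m\ge3$, and put
\[
 Q=Q(q):=2\cos\frac{\pi}{2m},\qquad \Phi(q):=\frac{4(1+q)}{Q-q}.
\]
We shall see that $E_q$ consists of the roots of unity of odd order less than
$m$. The least common multiple of these orders is denoted by $N(q)$. We also
write $M(T):=\sup_{n\ge0}\|T^n\|$. For $1\le q<\sqrt3$, let $\Phi_*(q)$ be the
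supremum of $\CR(T)$ over all operators satisfying \eqref{eq:q}, on all complex
Banach spaces.

\begin{theoremA}[Badea]
Suppose that $1\le q<2$ and that \eqref{eq:q} holds.
\begin{enumerate}[label=\textup{(\roman*)}]
\item We have $\sigma(T)\cap\T\subset E_q$. Moreover, $T$ is Ritt exactly when
$\sigma(T)\cap\T\subset\{1\}$.
\item The operator $T$ is $\Ritt{E_q}$ and $T^{N(q)}$ is Ritt, with
\[
 K_{E_q}(T)\le\Phi(q),\qquad \CR(T^{N(q)})\le N(q)\Phi(q).
\]
\item The integers $L\ge1$ for which \eqref{eq:q} forces $T^L$ to be Ritt, on
every Banach space, are precisely the multiples of $N(q)$.
\item For $q<\sqrt3$ we have $E_q=\{1\}$, and $T$ is Ritt with
\begin{equation}\label{eq:rate}
 \CR(T)\le\frac{2\sqrt3\,M(T)}{\sqrt3-q}\le\frac{6+2\sqrt3}{\sqrt3-q}.
\end{equation}
In particular $\Phi_*(q)$ is finite. The threshold $\sqrt3$ cannot be
increased, and
\begin{equation}\label{eq:asymptotic}
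 \Phi_*(q)=\frac2{\sqrt3-q}+O(1)\qquad(q\uparrow\sqrt3).
\end{equation}
\end{enumerate}
\end{theoremA}

The formula for $\Phi(q)$ is new. In \cite{Badea} the corresponding constant
comes from a compactness argument.

\subsection*{Methods}
The proof in \cite{Badea} starts with a sampling lemma, which controls the
resolvent of $T^{N(q)}$ near $1$. That estimate is transferred to $T$ near
$E_q$, and compactness deals with the remaining points. Part (iii) uses a
theorem of \cite{BGT} on powers of Ritt operators. Part (iv) is proved
separately on the unit circle and extended by a maximum principle for bounded
holomorphic functions. For \eqref{eq:asymptotic}, the circle is divided into
four kinds of region, one of which needs a second compactness argument.

We replace these steps by a single inequality, Theorem~\ref{thm:main}. Two
observations lead to it. First, Dirichlet's pigeonhole argument gives every
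$\xi\in\T\setminus E_q$ a power with $|\xi^n-1|\ge Q$ and
$n\dist(\xi,E_q)\le4$. Second, the bound $\|I-T^n\|\le q$ survives
multiplication of $T^n$ by a number in $[0,1]$, so the same exponent $n$ serves
the whole ray through $\xi$. Parts (i)--(iii) and \eqref{eq:rate} then follow
quickly. Used with $q=\sqrt3$, the inequality also shows that only points within
$O(\sqrt3-q)$ of a primitive cube root of unity matter in
\eqref{eq:asymptotic}. One computation at those points finishes the proof.

Several ingredients come from earlier work. Moving a power of $\xi$ into a fixed
arc and then factorising $\lambda^n-T^n$ is the method of \cite{BGT} and
\cite{Badea}. The odd case of Lemma~\ref{lem:escape} follows the arguments for
\cite[Lemma~4.7 and Theorem~4.11]{Badea}. The partial fraction argument in
Proposition~\ref{prop:powers}, and both the scalar example and the quadratic
polynomial in Section~\ref{sec:threshold}, are Badea's. He also applies the
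uniform bound at a threshold to study values of $q$ below it, in
\cite[Theorem~4.9]{Badea}. We prove everything that we use.

\subsection*{Organisation}
Section~\ref{sec:prelim} contains the scalar lemma.
Section~\ref{sec:structure} establishes the resolvent inequality and parts
(i)--(iii). Part (iv) is the subject of Section~\ref{sec:threshold}.

\subsection*{Notation}
The open unit disc, the unit circle and the group of $k$-th roots of unity are
denoted by $\D$, $\T$ and $\mu_k$. We put $R(\lambda,T)=(\lambda-T)^{-1}$.

\section{Preliminaries}\label{sec:prelim}

\subsection{Neumann series}
Under \eqref{eq:q} we have $M(T)\le1+q$, and hence
$\sigma(T)\subset\overline\D$. The Neumann series gives the two bounds
\begin{equation}\label{eq:neumann}
 \|R(\lambda,T)\|\le\frac{M(T)}{|\lambda|-1}\quad(|\lambda|>1),
 \qquad
 \|(zI+A)^{-1}\|\le\frac1{|z|-\|A\|}\quad(|z|>\|A\|),
\end{equation}
the second for any bounded operator $A$.

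\subsection{Orbits of unimodular numbers}
With $m$ and $Q$ as in the introduction, let $E$ be the set of roots of unity
of odd order less than $m$. Put $c=2\sqrt3$ if $m=3$, and $c=4$ if $m\ge5$.

\begin{lemma}[escape time]\label{lem:escape}
Each $\xi\in\T\setminus E$ admits an integer $n\ge1$ with
\[
 |\xi^n-1|\ge Q\qquad\text{and}\qquad n\dist(\xi,E)\le c.
\]
\end{lemma}

\begin{proof}
The first inequality says that $\xi^n$ lies on the arc
$\Gamma=\{-e^{it}:|t|\le\pi/m\}$. Two of the $m$ points
$1,\xi,\dots,\xi^{m-1}$ are at angular distance at most $2\pi/m$. Hence there
is a least $k\ge1$ such that
\[
 \xi^k=e^{is}\quad\text{for some real }s\text{ with }|s|\le2\pi/m,
\]
and $k<m$.

\emph{Suppose that $k$ is even}, and take $n=k/2$. Then $\xi^n=\pm e^{is/2}$.
The minimality of $k$ rules out the plus sign, so $\xi^n\in\Gamma$. Since
$\mu_{k-1}\subset E$, we have $\dist(\xi,E)\le\pi/(k-1)\le\pi/n$, and $\pi<c$.

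\emph{Suppose that $k$ is odd.} Then $\xi e^{-is/k}\in\mu_k\subset E$, so
$s\ne0$ and $\dist(\xi,E)\le|s|/k$. Let $j$ be the least integer with
$j|s|\ge\pi-\pi/m$, and take $n=jk$. As $|s|\le2\pi/m$, we have
$j|s|<\pi+\pi/m$. Therefore
\[
 \xi^n=e^{ijs}\in\Gamma,\qquad n\dist(\xi,E)\le j|s|<\pi+\pi/m.
\]
For $m\ge5$ the last number is less than $4$. For $m=3$ we have $k=1$, $n=j$
and $|\xi-1|\le\sqrt3$, which settles the case $j\le2$. If instead $j\ge3$,
then $j|s|\le\frac32(j-1)|s|<\pi$.
\end{proof}

\begin{corollary}\label{cor:Eq}
We have $E_q=E$.
\end{corollary}

\begin{proof}
Since $Q>q$, the lemma gives $E_q\subset E$. If $\xi$ has odd order $k<m$, its
powers stay at angular distance at least $\pi/k$ from $-1$. Thus
$|\xi^n-1|\le2\cos\frac\pi{2k}\le q$, by the minimality of $m$.
\end{proof}

\section{The structure theorem}\label{sec:structure}

\subsection{The resolvent inequality}

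\begin{theorem}\label{thm:main}
If \eqref{eq:q} holds with $1\le q<2$, then
\begin{equation}\label{eq:main}
 \dist(\lambda,E_q)\,\|R(\lambda,T)\|\le\frac{c\,M(T)}{Q-q}\le\Phi(q)
 \qquad(|\lambda|>1).
\end{equation}
\end{theorem}

\begin{proof}
Write $\lambda=r\xi$ with $r>1$ and $\xi\in\T$. By continuity we may assume
that $\xi\notin E_q$. Take $n$ from Lemma~\ref{lem:escape}, and put
$\tau=r^{-n}$ and $S=\sum_{j=1}^nr^{-j}$. Because $q\ge1$,
\[
 \|I-\tau T^n\|\le(1-\tau)+\tau\|I-T^n\|\le q.
\]
Consider the identity
\[
 (\lambda-T)\sum_{j=1}^n\lambda^{-j}T^{j-1}
 =I-\lambda^{-n}T^n
 =\xi^{-n}\bigl[(\xi^n-1)I+(I-\tau T^n)\bigr].
\]
By \eqref{eq:neumann}, its right-hand side has an inverse of norm at most
$1/(Q-q)$. Hence
\[
 \|R(\lambda,T)\|\le\frac{M(T)\,S}{Q-q}.
\]
Now $(r-1)S=1-\tau$, and $S\le n(1+\tau)/2$ by the convexity of
$j\mapsto r^{-j}$. Also $\dist(\lambda,E_q)\le r-1+c/n$. Since $c\ge2$, it
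follows that
\[
 \dist(\lambda,E_q)\,S\le(1-\tau)+c\,\frac{1+\tau}2\le c.
\]
This proves the first inequality in \eqref{eq:main}. The second follows from
$c\le4$ and $M(T)\le1+q$.
\end{proof}

\begin{remark}[higher thresholds]
In particular, $K_{E_q}(T)\le12/(Q-q)$ for every $q\in[1,2)$. This is the upper
estimate of \cite[Theorem~4.9]{Badea}, now with a constant independent of $m$.
It is shown there that the order $(Q-q)^{-1}$ is attained at each threshold.
\end{remark}

\subsection{Peripheral spectrum and Ritt powers}

\begin{proposition}\label{prop:spectrum}
Under \eqref{eq:q} we have $\sigma(T)\cap\T\subset E_q$, and $T$ is Ritt
exactly when $\sigma(T)\cap\T\subset\{1\}$.
\end{proposition}

\begin{proof}
If $\xi\in\sigma(T)\cap\T$, then $\|R(r\xi,T)\|\ge1/(r-1)$ for $r>1$. Letting
$r\downarrow1$, we see from \eqref{eq:main} that $\xi\in E_q$, and that $\xi=1$
if $T$ is Ritt.

Conversely, let $\sigma(T)\cap\T\subset\{1\}$. For some $\delta>0$, the closed
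discs of radius $\delta$ about the points of $E_q\setminus\{1\}$ miss
$\sigma(T)$. On these discs $|\lambda-1|\,\|R(\lambda,T)\|$ is bounded. Outside
them $|\lambda-1|\le(1+2/\delta)\dist(\lambda,E_q)$, and \eqref{eq:main}
applies.
\end{proof}

\begin{proposition}\label{prop:powers}
If $N(q)$ divides $L$, then \eqref{eq:q} implies that $T^L$ is Ritt, with
$\CR(T^L)\le L\Phi(q)$. Otherwise, some scalar multiple $T$ of the identity
satisfies \eqref{eq:q} while $T^L$ is not Ritt.
\end{proposition}

\begin{proof}
Let $N(q)$ divide $L$, so that $\zeta^L=1$ for all $\zeta\in E_q$. For $|z|>1$,
partial fractions give
\[
 R(z,T^L)=\sum_{\lambda^L=z}\frac{R(\lambda,T)}{L\lambda^{L-1}}.
\]
For each $\lambda$ in this sum, a nearest point $\zeta\in E_q$ satisfies
\[
 |z-1|=|\lambda^L-\zeta^L|\le L|\lambda|^{L-1}\dist(\lambda,E_q).
\]
By \eqref{eq:main}, each of the $L$ terms therefore has norm at most
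$\Phi(q)/|z-1|$.

If $N(q)$ does not divide $L$, take $T=\zeta I$ with $\zeta\in E_q$ and
$\zeta^L\ne1$.
\end{proof}

Theorem~\ref{thm:main} and these two propositions prove parts (i)--(iii) of
Theorem~A.

\section{The threshold \texorpdfstring{$\sqrt3$}{sqrt3} and the asymptotic constant}
\label{sec:threshold}

Let $1\le q<\sqrt3$. Then $m=3$, $Q=\sqrt3$, $c=2\sqrt3$ and $E_q=\{1\}$, so
\eqref{eq:rate} follows from \eqref{eq:main} and $M(T)\le1+\sqrt3$. The
threshold is sharp because $e^{2\pi i/3}I$ satisfies \eqref{eq:q} with the
bound $\sqrt3$ and is not Ritt. It remains to prove \eqref{eq:asymptotic}. We
put $\eps=\sqrt3-q$.

\subsection{The lower bound}

\begin{proposition}\label{prop:lower}
For $1<q<\sqrt3$ we have $\Phi_*(q)\ge2/\eps-4$.
\end{proposition}

\begin{proof}
Put $s=(q^2-1)/2\in(0,1)$ and factorise $z^2+sz+s=(z-a)(z-\bar a)$. Evaluating
at $0$, $1$ and $-1$ gives
\[
 |a|^2=s,\qquad|1-a|=q,\qquad|1+a|=1.
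\]
Thus $|1-a^n|\le q$ for $n=0,1,2$. Multiplying $a^2+sa+s=0$ by $a-1$ gives
$a^3=(1-s)a^2+s$. Hence $a^{n+3}$ is a convex combination of $a^{n+2}$ and
$a^n$, and by induction $a$, as an operator on $\C$, satisfies \eqref{eq:q}.
Letting $\lambda\to a/|a|$ in the definition of $\CR(a)$, we obtain
\[
 \CR(a)\ge\frac{q-(1-|a|)}{1-|a|}=\frac{2q}{1-s}-\frac q{1+|a|}-1.
\]
Finally, $q/(1+|a|)<2$ and
\[
 \frac{2q}{1-s}=\frac{4q}{3-q^2}=\frac2\eps-\frac2{\sqrt3+q}\ge\frac2\eps-1.
 \qedhere
\]
\end{proof}

\subsection{The upper bound}

\begin{proposition}\label{prop:upper}
As $q\uparrow\sqrt3$ we have $\Phi_*(q)\le2/\eps+O(1)$.
\end{proposition}

\begin{proof}
Let $T$ satisfy \eqref{eq:q}, let $|\lambda|>1$, and put
$F=|\lambda-1|\,\|R(\lambda,T)\|$. We may assume that $F>2/\eps$ and that $\eps$
is smaller than a suitable absolute constant. All implied constants below are
absolute.

\emph{Step 1: the position of $\lambda$.} The operator $T$ also satisfies
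\eqref{eq:q} with the bound $\sqrt3$, and $E_{\sqrt3}=\mu_3$. Let $\omega$ be a
point of $\mu_3$ nearest to $\lambda$, write $\lambda=\omega(1+h)$, and put
$K=\Phi(\sqrt3)$. Theorem~\ref{thm:main} gives
\[
 |h|=|\lambda-\omega|\le\frac{K|\lambda-1|}{F}<\frac{K\eps}2\,|\lambda-1|.
\]
For $K\eps\le1$ this forces $\omega\ne1$. Since $|\lambda-1|\le\sqrt3+|h|$, it
also gives $|h|\le\sqrt3K\eps$.

\emph{Step 2: the estimate at $\lambda$.} Put $\eta=2\omega^2-\lambda$. Then
$|\eta|\ge|2\omega^2-\omega|-|h|=\sqrt7-|h|\ge2$, so $\|R(\eta,T)\|\le3$ by
\eqref{eq:neumann}. Because $\lambda+\eta=2\omega^2$,
\begin{equation}\label{eq:quadratic}
 (\lambda-T)(\eta-T)=(1-\lambda)(1-\eta)I+\bigl[2\omega^2(I-T)-(I-T^2)\bigr].
\end{equation}
The operator in square brackets has norm at most $3q$. Using
$1+\omega+\omega^2=0$, we compute
\[
 (1-\lambda)(1-\eta)=(1-\omega-\omega h)(-3\omega^2+\omega h)
 =(1-\omega^2)(3+2h)-\omega^2h^2.
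\]
The inequality $|1+h|>1$ means that $2\operatorname{Re}h>-|h|^2$. Therefore
\[
 |(1-\lambda)(1-\eta)|\ge\sqrt3\,(3-|h|^2)-|h|^2\ge3\sqrt3-3|h|^2.
\]
As $|h|^2<\eps$ by Step 1, \eqref{eq:quadratic} and \eqref{eq:neumann} yield
\[
 \|R(\lambda,T)R(\eta,T)\|\le\frac1{3(\eps-|h|^2)}.
\]
We insert this in the resolvent identity
\[
 R(\lambda,T)=R(\eta,T)+(\eta-\lambda)R(\lambda,T)R(\eta,T).
\]
Here $|\eta-\lambda|=2|\omega^2-\lambda|\le2(\sqrt3+|h|)$. Since
$|h|=O(\eps)$, we conclude that
\[
 F\le3(\sqrt3+|h|)+\frac{2(\sqrt3+|h|)^2}{3(\eps-|h|^2)}=\frac2\eps+O(1).
 \qedhere
\]
\end{proof}

Propositions~\ref{prop:lower} and~\ref{prop:upper} give \eqref{eq:asymptotic},
and the proof of Theorem~A is complete.

\end{document}
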